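\documentclass[reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\err}{\mathsf{e}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\title{Tubular excision and Steklov eigenvalues beyond the leading term}
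\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega_\eps$ be the complement, in a closed manifold $M$, of the tube of radius $\eps$ around a submanifold $N$ of codimension $q\geq2$. Brisson showed that the leading term of its Steklov eigenvalues as $\eps\to0$ depends only on $q$. We find the next term in every codimension, and so determine each of these diverging eigenvalues up to an error $O(\eps)$. The correction is an eigenvalue of an operator on $N$. This operator is nonlocal for $q=2,3$, and is a Schr\"odinger operator with an explicit curvature potential for $q\geq4$. We also approximate the whole spectrum, with a relative error that is uniform in the index. As applications we obtain a Weyl law at the scale $1/\eps$, the exact rate of divergence of the spectral gap when several tubes are removed, and an extremal property of round circles.
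\end{abstract}

\maketitle

\section{Introduction}

The Steklov problem on a compact connected Riemannian manifold $\Omega$ with boundary is
\[
\begin{cases}
\Delta u=0&\text{in }\Omega,\\
\partial_nu=\sigma u&\text{on }\partial\Omega,
\end{cases}
\]
where $\Delta=\dv\nabla$ and $\partial_n$ is the derivative along the exterior unit normal. We list its eigenvalues with multiplicity as $0=\sigma_0(\Omega)<\sigma_1(\Omega)\leq\cdots$, and refer to \cite{CGGS} for a survey. One of the simplest ways to make $\sigma_1$ large is to remove a thin tube from a closed manifold \cite{Br1,Br2}. To leading order, the resulting eigenvalues depend on neither the shape of the tube nor that of the manifold. This paper determines at which order, and in what form, the geometry appears.

\subsection{Two-term asymptotics under tubular excision}
Let $(M,g)$ be a smooth closed connected Riemannian manifold of dimension $m$. Let $N\subset M$ be a smooth closed embedded submanifold of dimension $n\geq1$ and codimension $q=m-n\geq2$, not necessarily connected. Put
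\[
r=d(\cdot,N),\qquad \Omega_\eps=\{r\geq\eps\}.
\]
For connected $N$, Brisson's theorem \cite[Theorem 1.1]{Br1} arranges the nonzero Steklov eigenvalues of $\Omega_\eps$ in families, indexed by $j\geq0$, along which $\eps\sigma\to q-2+j$. For the ordered eigenvalues with $k\geq1$ it gives
\begin{equation}\label{eq:leading}
\lim_{\eps\to0}\eps\sigma_k(\Omega_\eps)=q-2,\qquad\text{and}\qquad
\lim_{\eps\to0}\eps|\log\eps|\,\sigma_k(\Omega_\eps)=1\quad\text{if }q=2.
\end{equation}

The next term is governed by an operator $\cB$ on the space $L^2_0(N)$ of functions with $\int_Nf=0$. Let $\Pi$ be the orthogonal projection onto this space, and set
\[
\phi(r)=\log(1/r)\quad\text{if }q=2,\qquad\qquad\phi(r)=r^{2-q}\quad\text{if }q\geq3.
\]
If $q\in\{2,3\}$ and $f\in L_0^2(N)$ is smooth, solve $-\Delta u=|\s^{q-1}|f\delta_N$ on $M$, where $\delta_N$ is the volume measure of $N$. Let $\bar u(y,r)$ be the average of $u(\exp_yr\omega)$ over the unit normal vectors $\omega$ at $y\in N$, and define
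\begin{equation}\label{eq:Blow}
\cB f=\Pi\lim_{r\to0}\big(\phi(r)f-\bar u(\cdot,r)\big).
\end{equation}
If $q\geq4$, define
\begin{equation}\label{eq:Bhigh}
\cB f=\Pi(-\Delta_Nf+Vf),\qquad V=\frac{|H|^2-(q-2)\cK}{q}.
\end{equation}
Here $H$ is the trace of the second fundamental form $\II$ of $N$, and
\[
\cK=|\II|^2+\sum_{i,a}\sec_M(e_i,e_a)+\frac13\sum_{a\neq b}\sec_M(e_a,e_b),
\]
for orthonormal bases $(e_i)$ of the tangent space and $(e_a)$ of the normal space. The last sum is over ordered pairs. In all cases $\cB$ has discrete spectrum $\mu_1\leq\mu_2\leq\cdots\to+\infty$ (Lemma~\ref{lem:B}). Our main result is the following.

\begin{theorem}\label{thm:main}
For each fixed $k\geq1$, as $\eps\to0$,
\[
\sigma_k(\Omega_\eps)=
\begin{cases}
\dfrac{1}{\eps\,(|\log\eps|-\mu_k)}+O(\eps)&\text{if }q=2,\\[3mm]
\dfrac1\eps+\mu_k+O(\eps)&\text{if }q=3,\\[3mm]
\dfrac2\eps+\mu_k\,\eps|\log\eps|+O(\eps)&\text{if }q=4,\\[3mm]
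\dfrac{q-2}\eps+\dfrac{\mu_k}{q-4}\,\eps+O(\eps^2)&\text{if }q\geq5.
\end{cases}
\]
\end{theorem}

For $q=2$ the formula sums the entire expansion in powers of $1/|\log\eps|$. For $q\geq4$ the correction depends only on the metric near $N$. This is false for $q=2,3$, as Example~\ref{ex:torus} shows.

\subsection{A uniform description of the spectrum}
Our second result treats all the families at once. For $j\geq0$, the spherical harmonics of degree $j$ on the normal spheres form a vector bundle over $N$. Its rank $m_j$ is the dimension of the space of such harmonics on $\s^{q-1}$. The normal connection induces a connection on this bundle, and we let $\lambda_{j,0}\leq\lambda_{j,1}\leq\cdots$ be the eigenvalues of the connection Laplacian $\nabla^*\nabla$. In particular the $\lambda_{0,l}$ are the eigenvalues of $-\Delta_N$. With $K_\nu$ the modified Bessel function, set
\[
F_j(t)=\frac{q-2}2-\frac{tK_\nu'(t)}{K_\nu(t)},\qquad\nu=j+\frac{q-2}2.
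\]
This function increases from $q-2+j$ to $+\infty$ on $(0,\infty)$. Let $s_0\leq s_1\leq\cdots$ be the increasing rearrangement of the numbers
\begin{equation}\label{eq:list}
\frac1\eps F_j\Big(\eps\sqrt{1+\lambda_{j,l}}\Big),\qquad j,l\geq0.
\end{equation}

In the next two statements the components of $N$ may have different codimensions, all at least $2$, and may be points. The list $(s_k)$ is then obtained by merging the lists \eqref{eq:list} of the components.

\begin{theorem}\label{thm:uniform}
Suppose that some component of $N$ has positive dimension. There are $C,\eps_0>0$, depending only on $(M,g,N)$, such that for all $\eps<\eps_0$ and all $k\geq1$,
\[
\left|\frac{\sigma_k(\Omega_\eps)}{s_k}-1\right|\leq
\begin{cases}
C\eps&\text{if }\eps s_k\geq1/2,\\
C/|\log\eps|&\text{otherwise}.
\end{cases}
\]
If no component has codimension $2$, the first case applies to every $k$.
\end{theorem}

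Giving $\sigma_k$ the label $(j,l)$ of $s_k$, and letting $\eps\to0$ with the label fixed, recovers \cite[Theorem 1.1]{Br1}. Example~\ref{ex:torus} shows that neither error term can be improved in general. The theorem also reaches the first $b-1$ nonzero eigenvalues when $N$ has $b$ components. Their rate of divergence was left open in \cite{Br2}.

\begin{corollary}\label{cor:several}
Let $N$ have $b$ components, and let $q\geq2$ be their smallest codimension. If some component has positive dimension, then \eqref{eq:leading} holds for every $k\geq1$. If all components are points, it holds for $1\leq k\leq b-1$.
\end{corollary}

Because the estimate is uniform, it can be used to count eigenvalues.

\begin{corollary}\label{cor:weyl}
If all components of $N$ have dimension $n\geq1$, then for every $\Lambda>0$,
\[
\lim_{\eps\to0}\eps^n\,\#\{k:\eps\sigma_k(\Omega_\eps)\leq\Lambda\}
=\frac{|\mathbb B^n|\,|N|}{(2\pi)^n}\sum_{0\leq j<\Lambda-q+2}m_j\,\big(F_j^{-1}(\Lambda)\big)^n.
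\]
\end{corollary}

The rescaled spectrum therefore becomes dense in $[q-2,\infty)$. The cluster values $q-2+j$ of \cite{Br1} are the thresholds at which a new term enters its density.

\subsection{Application to an isoperimetric type problem}
Theorem~\ref{thm:main} allows us to compare tubes of the same codimension, which \eqref{eq:leading} cannot tell apart.

\begin{corollary}\label{cor:circle}
Let $M$ be flat, with $m\geq5$. Let $N,N^\circ\subset M$ be contractible simple closed curves of the same length, such that $N^\circ$ lifts to a round circle in $\R^m$ and $N$ does not. For all small $\eps$, the corresponding domains $\Omega_\eps$ and $\Omega_\eps^\circ$ have the same volume and the same boundary volume, and
\[
\sigma_1(\Omega_\eps)<\sigma_1(\Omega_\eps^\circ).
\]
\end{corollary}

\begin{proof}
Around a curve in a flat manifold, the volume density in Fermi coordinates is $1-r\langle H,\omega\rangle$. Both volumes thus depend only on $\eps$ and the length. We have $\cK=|H|^2$, so $V=-\frac{m-4}{m-1}|H|^2$. Test $\cB$ with $\cos(2\pi t/|N|)$ and $\sin(2\pi t/|N|)$, where $t$ is arclength, and add the two inequalities:
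\[
\mu_1\leq\frac{4\pi^2}{|N|^2}-\frac{m-4}{(m-1)|N|}\int_N|H|^2\leq\frac{12\pi^2}{(m-1)|N|^2}.
\]
The second step uses the Cauchy--Schwarz inequality and Fenchel's inequality $\int_N|H|\geq2\pi$. It is an equality only for a plane convex curve of constant curvature, that is, a circle. For a circle both steps are equalities. Hence $\mu_1(N)<\mu_1(N^\circ)$, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Discussion and earlier work}
The closest results in this generality are those of Brisson. For $b\geq2$ components, \cite{Br2} gives the leading term of $\sigma_k$ when $k\geq b$. For $1\leq k<b$ it gives the bounds $c\,\eps^{-1/(m+1)}\leq\sigma_k\leq C\eps^{-1}$, and notes that the lower one is not sharp. The asymptotics in \cite{Br1,Br2} come from Dirichlet--Neumann bracketing and a quasi-isometry with a product, and carry no remainder estimate. We keep the separation of variables used there, but perform it on the normal bundle, which need not be trivial.

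For a closed planar curve in a domain of $\R^3$, Chiad\`o Piat and Nazarov \cite{CPN} obtained asymptotic expansions of Steklov--Neumann eigenvalues by pseudodifferential methods; see also \cite{Na1}. They allow non-circular cross-sections, which we do not. The case $q=2$ of Theorem~\ref{thm:main} is a counterpart of their work for arbitrary dimension and metric, and the idea of reducing to a nonlocal operator on the curve comes from this literature. The exterior of a thin round torus was studied by Grebenkov \cite{Gr}. For $q=2$, the multiplier $F_0$ appears in the work of Mori and Ohm on slender filaments \cite{MO,Ohm}. A limit equation with coefficients quadratic in the curvature was found by Nazarov \cite{Na2} for a different problem, in which the Steklov condition is imposed on small spots along a contour. Huang and Venkatraman \cite{HV} compute corrections to Steklov eigenvalues in the homogenisation regime of many small holes. To our knowledge, the second term for tubes around submanifolds of positive dimension and codimension $q\geq3$ had not been determined.

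Several tools are borrowed. The Sasaki metric, the conjugation by the square root of the volume density and the potential in \eqref{eq:L} are standard in the theory of constrained quantum systems \cite{Mi,WT}. The potential $V$ agrees with that one for $q=4$, and differs from it in general for $q\geq5$. Our lower bounds use two classical devices, Jacobi's ground state substitution and Thomson's dual variational principle. Corollary~\ref{cor:circle} is in the spirit of the work of Harrell and Loss \cite{HL} on curvature potentials.

\subsection{Plan of the paper}
Section~\ref{sec:fermi} expands the metric and the Laplacian near $N$. Section~\ref{sec:model} solves a model problem on the normal bundle, constructs harmonic functions with a prescribed singularity along $N$, and studies $\cB$. The theorems are proved in Section~\ref{sec:main}. Throughout, $\eps$ is small, $L=|\log\eps|$, and $C$ denotes constants independent of $\eps$.

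\section{Fermi coordinates}\label{sec:fermi}

We work over one component of $N$ at a time. Let $E$ be the normal bundle and $\Sigma$ its unit sphere bundle. Fix $\delta_0<1/4$ so that the normal exponential map is an embedding on $\{r\leq2\delta_0\}$, and use it to identify this tube with a subset of $E$. Points are written $(y,x)$, with $x=r\omega\in E_y$ and $|\omega|=1$.

The normal connection splits $TE$ into a horizontal part, isomorphic to $TN$, and a vertical part, isomorphic to $E$. Declaring them orthogonal defines the Sasaki metric $g_0$. If $\nabla_y$ denotes the horizontal gradient, then
\[
dV_0=r^{q-1}dr\,d\omega\,dy,\qquad|\nabla_0u|^2=(\partial_ru)^2+r^{-2}|\nabla_\omega u|^2+|\nabla_yu|^2.
\]
The map $\iota(y,x)=(y,-x)$ is an isometry of $g_0$. We regard the restriction $u(r)$ of a function to a level set of $r$ as a function on $\Sigma$, and write $\|\cdot\|$ for the norm of $L^2(\Sigma,d\omega\,dy)$. Let $\cH_j\subset C^\infty(\Sigma)$ consist of the functions that are spherical harmonics of degree $j$ on each fibre. Thus $\cH_0=C^\infty(N)$, and
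\[
h:=\langle H,\omega\rangle\in\cH_1.
\]
Define the function $\theta$ and the $g_0$-symmetric endomorphism $A$ by
\[
dV_g=\theta\,dV_0,\qquad|\nabla u|_g^2\,dV_g=\langle A\nabla_0u,\nabla_0u\rangle\,dV_0.
\]
By the Gauss lemma for tubes \cite{Gray}, $\nabla r=\partial_r$. So on $\partial\Omega_\eps$ we have $\partial_n=-\partial_r$, and the boundary measure is $\eps^{q-1}\theta\,d\omega\,dy$.

\begin{proposition}\label{prop:metric}
There is a field $S$ of quadratic forms on $E$, with $\tr S=\cK$, such that
\begin{equation}\label{eq:theta}
\log\theta=-rh-\tfrac12r^2S(\omega)+O(r^3).
\end{equation}
Moreover $A^{\pm1}=I\pm A_1+O(r^2)$, where $|A_1|\leq Cr$ and $\iota^*A_1=-A_1$.
\end{proposition}

\begin{proof}
Let $\II_\omega$ be the endomorphism of $T_yN$ associated with $\langle\II,\omega\rangle$, and let $\mathsf R_\omega=\mathsf R(\cdot,\omega)\omega$ be the Jacobi operator of $M$ at $y$. Use a parallel frame along the geodesic $\exp_y(r\omega)$. By the Jacobi equation, the differential of the exponential map sends the horizontal lift of $X\in T_yN$ and a vertical vector $Z$ to
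\begin{equation}\label{eq:jacobi}
X-r\II_\omega X-\tfrac12r^2\mathsf R_\omega X+O(r^3)\qquad\text{and}\qquad Z-\tfrac16r^2\mathsf R_\omega Z+O(r^3),
\end{equation}
respectively. Taking $\log\det=\tr\log$ gives \eqref{eq:theta} with
\[
S(\omega)=|\II_\omega|^2+\sum_i\langle\mathsf R_\omega e_i,e_i\rangle+\tfrac13\sum_a\langle\mathsf R_\omega e_a,e_a\rangle,
\]
whose trace is $\cK$. It also follows from \eqref{eq:jacobi} that $A_1=r\big((2\II_\omega\oplus0)-hI\big)$. This endomorphism is block diagonal and odd in $\omega$, so $\iota^*A_1=-A_1$.
\end{proof}

Let $\Delta_x$ be the Euclidean Laplacian of the fibres of $E$, and put
\begin{equation}\label{eq:L}
P=\theta^{1/2}\Delta\,\theta^{-1/2},\qquad\cL=-\Delta_N+\tfrac14|H|^2-\tfrac12\cK.
\end{equation}

\begin{proposition}\label{prop:P}
In the Fermi coordinates $(y_i,x_a)$ given by a local orthonormal frame of $E$, we have $P=\Delta_x+\cR$, where $\cR$ is a combination, with smooth coefficients, of products of at most two of the fields $\partial_{y_i}$ and $x_a\partial_{x_b}$. If $f\in C^\infty(N)$ is extended as a constant on the fibres, then $Pf$ is smooth on the tube and
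\[
P(\phi f)=\phi\,Pf\quad\text{for }r>0,\qquad\qquad (Pf)|_N=-\cL f.
\]
\end{proposition}

\begin{proof}
Let $\dv_0$ be the divergence for $dV_0$, and let $\nabla$ be the gradient for $g$. From $\Delta=\theta^{-1}\dv_0\theta\nabla$ we get
\[
P=\dv_0\nabla-W,\qquad W=\theta^{-1/2}\dv_0\nabla\theta^{1/2}.
\]
The horizontal lifts of the coordinate fields are $\partial_{y_i}-\sum\Gamma_{ib}^a(y)x_b\partial_{x_a}$, with $\Gamma^a_{ib}$ antisymmetric in $a,b$. By \eqref{eq:jacobi}, the inverse metric satisfies
\[
g^{ab}=\delta^{ab}+O(r^2),\qquad g^{ia}=-\sum_{i',b} g^{ii'}\Gamma^a_{i'b}x_b+O(r^2).
\]
This gives the form of $\cR$. It also shows that $\sum_a\partial_{x_a}g^{ia}=0$ on $N$, so that $\dv_0\nabla=\Delta_x+\Delta_N$ at points of $N$. By \eqref{eq:theta}, $W|_N=\Delta_x\theta^{1/2}|_N=\frac14|H|^2-\frac12\cK$, whence $(Pf)|_N=-\cL f$. Finally $\nabla\phi=\phi'\partial_r$ is $\dv_0$-free and annihilates $f$. Therefore $P(\phi f)=\phi Pf$.
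\end{proof}

\section{Model problems}\label{sec:model}

\subsection{A Steklov problem on the normal bundle}
In this subsection the components of $N$ may have different dimensions, and $q$ is the codimension of the one under consideration. On $\{r\geq\eps\}\subset E$, with the metric $g_0$, consider
\[
\Delta_0U=U,\qquad-\partial_rU=sU\quad\text{at }r=\eps.
\]
Choose an orthonormal basis $(\varphi_\alpha)$ of $L^2(\Sigma,\eps^{q-1}d\omega\,dy)$ such that each $\varphi_\alpha$ is supported over one component, lies in some $\cH_j$, and is an eigensection with eigenvalue $\lambda_{j,l}$. Put $\tau=\sqrt{1+\lambda_{j,l}}$ and $\gamma_j=j(j+q-2)$. The decaying solution with boundary value $\varphi_\alpha$ is $U_\alpha=R(r)\varphi_\alpha$, where $R$ is the multiple of $r^{1-q/2}K_\nu(\tau r)$ with $R(\eps)=1$. Its eigenvalue is
\[
s_\alpha=\eps^{-1}F_j(\eps\tau)=\int_{r>\eps}\big(|\nabla_0U_\alpha|^2+U_\alpha^2\big)\,dV_0.
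\]
We index the basis so that this is the list $(s_k)$. On every level set of $r$, distinct modes $U_\alpha$ are orthogonal, and so are their gradients.

By Dirichlet's principle,
\begin{equation}\label{eq:Fvar}
F_j(t)=\min_{Z(1)=1}\int_1^\infty\Big(Z'^2+\big(\gamma_jr^{-2}+t^2\big)Z^2\Big)r^{q-1}dr.
\end{equation}
Hence $F_j(t)$ increases with each of $t$, $j$ and $q$. The standard asymptotics of $K_\nu$ \cite[Chapter 10]{DLMF} give $F_j(0^+)=q-2+j$ and $F_j(\infty)=\infty$, and $F_0(t)\sim1/|\log t|$ as $t\to0$ when $q=2$. When $q=3$ we have $F_0(t)=1+t$. Thus $F_j(t)\geq1+t$ whenever $q\geq3$.

We need to know how close to $N$ the energy of a mode is concentrated. Set
\[
I_a=\frac1{s_\alpha}\int_{r>\eps}r^a\big(|\nabla_0U_\alpha|^2+U_\alpha^2\big)\,dV_0,\qquad\quad
\rho(s)=\begin{cases}\eps&\text{if }\eps s\geq1/4,\\1/L&\text{otherwise}.\end{cases}
\]

\begin{lemma}\label{lem:moments}
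The following estimates hold with $C$ independent of $\alpha$.
\begin{enumerate}
\item If $q\geq3$, then $I_2\leq C\eps$. If in addition $j\geq1$, then $I_2\leq C\eps^2$.
\item If $q\neq3$, then $I_1\leq C\rho(s_\alpha)$.
\item In all cases, $\int U_\alpha^2\,dV_0\leq s_\alpha\min(I_2,I_1/\tau)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $F=F_j(\tau r)=-rR'/R$. The equation for $R$ gives
\[
\cT(r):=\int_r^\infty\Big(R'^2+(\gamma_jt^{-2}+\tau^2)R^2\Big)t^{q-1}dt=r^{q-2}FR^2.
\]
Consequently
\[
Q:=-\frac{r\cT'}{\cT}=F+\frac{\gamma_j+\tau^2r^2}F,\qquad I_a=\eps^a+a\int_\eps^\infty r^{a-1}\frac{\cT(r)}{\cT(\eps)}\,dr.
\]

If $q\geq3$, then $Q\geq1+r$. So $\cT(r)/\cT(\eps)\leq(\eps/r)e^{\eps-r}$ and $I_2\leq C\eps$. If also $j\geq1$, then $Q\geq2\sqrt{\gamma_j}\geq2\sqrt2$, so $I_2\leq C\eps^2$.

If $q\geq4$ or $j\geq1$, then $Q\geq2$ and $I_1\leq2\eps$. Now let $q=2$ and $j=0$. Since $Q\geq F_0(r)$, we have $\cT(r)/\cT(\eps)\leq K_0(r)/K_0(\eps)$, and so $I_1\leq C/L$. Since $Q\geq2\tau r$, we also have $I_1\leq\eps+1/(2\tau)$. If $F_0(\eps\tau)\geq1/4$, then $\eps\tau$ is bounded below, and this gives $I_1\leq C\eps$.

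For a function $u$ that decays rapidly, integration by parts in $r$ gives $q\int u^2\,dV_0\leq2\int r|u\,\partial_ru|\,dV_0$ on $\{r>\eps\}$, because the boundary term has a favourable sign. As $q\geq2$, we obtain the Hardy inequalities
\begin{equation}\label{eq:hardy}
\int_{r>\eps}u^2\,dV_0\leq\int_{r>\eps}r|u\,\partial_ru|\,dV_0,\qquad\int_{r>\eps}u^2\,dV_0\leq\int_{r>\eps}r^2(\partial_ru)^2\,dV_0.
\end{equation}
Together with $2\tau|RR'|\leq R'^2+\tau^2R^2$, they prove (3).
\end{proof}

\begin{lemma}\label{lem:gaps}
Suppose that some component of $N$ has positive dimension. Then $s_k\leq(1+C/L)s_{k-1}$ for all $k\geq1$, and $s_k\leq(1+C\eps)s_{k-1}$ if $\eps s_k\geq1/2$. The constant is independent of $k$.
\end{lemma}

\begin{proof}
On a component of smallest codimension $q$, let $\tau_l=\sqrt{1+\lambda_{0,l}}$ and $t_l=\eps^{-1}F_0(\eps\tau_l)$. These numbers belong to the list $(s_k)$, they tend to infinity, and $t_0=s_0$. The sharp Weyl law $\#\{l:\lambda_{0,l}\leq T^2\}=cT^n+O(T^{n-1})$ of \cite{Ho} implies that $\tau_{l+1}-\tau_l\leq C$. We claim that
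\[
t_{l+1}\leq(1+C\rho(t_l))\,t_l.
\]
For $q=3$ this follows from $t_l=\eps^{-1}+\tau_l$. Otherwise, let $U$ be the mode belonging to $t_l$ and use its radial profile as a competitor in \eqref{eq:Fvar} for $t_{l+1}$. This gives $t_{l+1}\leq t_l+(\tau_{l+1}^2-\tau_l^2)\int U^2\,dV_0$, and parts (2) and (3) of Lemma~\ref{lem:moments} prove the claim.

If $s_{k-1}<s_k$, there is an $l$ with $t_l\leq s_{k-1}<s_k\leq t_{l+1}$. The first estimate follows. If $\eps s_k\geq1/2$, then $\eps t_l\geq\frac12(1+C/L)^{-1}\geq\frac14$, and the second follows too.
\end{proof}

\subsection{Harmonic functions singular along $N$}
In the rest of this section, all components of $N$ have the same dimension $n\geq1$. In the next lemma, every remainder estimate is uniform on $\Sigma$ and remains valid after applying $r\partial_r$. Put $c_q=\max(1,q-2)|\s^{q-1}|$.

\begin{lemma}\label{lem:poles}
For $f\in C^\infty(N)$, let $u_f$ be a distribution on $M$ such that $-\Delta u_f-c_qf\delta_N$ is constant. Then $v_f=\theta^{1/2}u_f$ satisfies, as $r\to0$,
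\begin{equation}\label{eq:monopole}
v_f=\begin{cases}
f\log(1/r)-\beta_f+rp_1+O(r^2|\log r|)&\text{if }q=2,\\
r^{-1}f-\beta_f+O(r)&\text{if }q=3,\\
r^{-2}f+\frac12(\log r)\cL f+O(1)&\text{if }q=4,\\
r^{2-q}f-\frac1{2(q-4)}r^{4-q}\cL f+O(r^{5-q})&\text{if }q\geq5,
\end{cases}
\end{equation}
for some $\beta_f\in C^\infty(N)$ and $p_1\in\cH_1$. If $\int_Nf=0$, then $u_f$ is harmonic on $M\setminus N$.

For $p\in\cH_j$ with $j\geq1$, there are a harmonic function $u_p$ on $M\setminus N$ and a constant $c$ such that $v_p=\theta^{1/2}u_p$ satisfies
\begin{equation}\label{eq:multipole}
v_p=\begin{cases}
r^{-1}p+c\log r+O(1)&\text{if }q=2,\ j=1,\\
r^{2-q-j}\big(p+O(r)\big)&\text{if }q\geq3,\\
r^{1-q}\big(p+cr+O(r^2)\big)&\text{if }q\geq5,\ j=1.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
By a \emph{term of order $i$} we mean a finite sum of functions $r^i(\log r)^lp'$ with $l\geq0$ and $p'\in\cH_{j'}$. For a polynomial $Z$ in $t=\log r$,
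\[
\Delta_x\big(r^iZp'\big)=r^{i-2}\big[(\partial_t+i-j')(\partial_t+i+j'+q-2)Z\big]p'.
\]
So $\Delta_x$ maps the terms of order $i$ onto those of order $i-2$. Inverting it raises the power of the logarithm only in the resonant cases $i=j'$ and $i=2-q-j'$. By Proposition~\ref{prop:P} and Taylor's formula, $\cR$ sends a term of order $i$ to a function with an expansion in terms of order at least $i$.

Let $p\in\cH_j$ with $j\geq0$. Start from the $\Delta_x$-harmonic function $\phi p$ if $j=0$, and from $r^{2-q-j}p$ if $j\geq1$. We can then add, one after another, terms of orders $4-q-j,\ 5-q-j,\dots$ to obtain a formal solution of $Pv=0$. There is no term of order $3-q-j$. By Borel's lemma, some function $\tilde v$, smooth off $N$ and supported in the tube, has this expansion together with all its derivatives. Then $\Delta(\theta^{-1/2}\tilde v)$ vanishes to infinite order at $N$, and so extends smoothly to $M$. Adding a suitable element of $C^\infty(M)$ to $\theta^{-1/2}\tilde v$, we get a function $u_p$ whose Laplacian on $M\setminus N$ is a constant $a(p)$.

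If $p=f\in\cH_0$, Green's formula on $\Omega_\eps$ with $\eps\to0$ shows that $-\Delta u_f=c_qf\delta_N-a(f)$ on $M$. This equation determines $u_f$ up to an additive constant, and it gives $a(f)|M|=c_q\int_Nf$. In particular $a(1)\neq0$. For $j\geq1$ we may therefore subtract a multiple of $u_1$ from $u_p$ to make it harmonic.

It remains to read off the first terms. By Proposition~\ref{prop:P},
\[
P(\phi f)=\phi\,\big(-\cL f+rp'+O(r^2)\big)\qquad\text{with }p'\in\cH_1.
\]
The term $v$ of order $4-q$ thus solves $\Delta_xv=\phi\,\cL f$. For $q\geq4$ we take the one displayed in \eqref{eq:monopole}. It is $O(r)$ for $q=3$ and $O(r^2|\log r|)$ for $q=2$. For $q\geq5$, the term of order $5-q$ has a source of degree $j'=1$. This is not resonant, so the term contains no logarithm. The smooth function that was added contributes $-\beta_f+rp_1+O(r^2)$. This proves \eqref{eq:monopole}.

In \eqref{eq:multipole}, the terms containing $c$ come from the multiple of $u_1$. In the last line, the term of order $3-q$ contains no logarithm because $2-q<3-q<0$ excludes a resonance. All other terms fit in the stated remainders.
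\end{proof}

\subsection{The operator $\cB$}
If $q\leq3$, then $\theta^{-1/2}=1+\frac12rh+O(r^2)$, and $h$ has mean zero on each fibre. So \eqref{eq:monopole} shows that the limit in \eqref{eq:Blow} exists, and that $\cB f=\Pi\beta_f$.

\begin{lemma}\label{lem:B}
The space $L^2_0(N)$ has an orthonormal basis of smooth eigenfunctions of $\cB$, with eigenvalues $\mu_1\leq\mu_2\leq\cdots\to+\infty$.
\end{lemma}

\begin{proof}
Extend $\cB$ by zero on the constants. If $q\geq4$, it is a symmetric, finite rank, smoothing perturbation of $-\Delta_N+V$, and the claim follows.

Let $q\leq3$, and let $f,f'$ have mean zero. Green's formula on $\Omega_r$ gives $r^{q-1}\int_\Sigma(v_f\partial_rv_{f'}-v_{f'}\partial_rv_f)=0$. Inserting \eqref{eq:monopole} and letting $r\to0$ yields $\int_Nf'\beta_f=\int_Nf\beta_{f'}$. Hence $\cB$ is symmetric.

Let $G$ be the Green operator of $M$, which inverts $-\Delta$ on distributions of mean zero and annihilates constants. It is a pseudodifferential operator of order $-2$ with principal symbol $|\cdot|_g^{-2}$. Take $u_f=c_qG(f\delta_N)$, so that $f\mapsto\beta_f$ is linear on $C^\infty(N)$. The kernel of this map is smooth off the diagonal, since that of $G$ is.

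Let $f$ be supported in a Fermi chart, let $(\zeta,\xi)$ be dual to $(y,x)$, and write $\langle\zeta\rangle^2=1+|\zeta|_y^2$. The local symbol of $\theta^{1/2}G$ equals $(\langle\zeta\rangle^2+|\xi|^2)^{-1}$, plus a symbol of order $-3$, plus symbols of order $-2$ multiplied by the coordinates $x_a$. Integrating the latter by parts in $\xi$, we obtain the oscillatory integral
\[
v_f(y,x)=\frac{c_q}{(2\pi)^m}\iint e^{i(y\cdot\zeta+x\cdot\xi)}\left(\frac1{\langle\zeta\rangle^2+|\xi|^2}+a(y,x,\zeta,\xi)\right)\hat f(\zeta)\,d\xi\,d\zeta,
\]
where $a$ is a symbol of order $-3$. The $\xi$-integral of the first summand, multiplied by $c_q(2\pi)^{-q}$, is
\begin{align*}
K_0(r\langle\zeta\rangle)&=\log(1/r)-\log(\langle\zeta\rangle/2)-\gamma_{\mathrm E}+o(1)&&\text{if }q=2,\\
r^{-1}e^{-r\langle\zeta\rangle}&=r^{-1}-\langle\zeta\rangle+o(1)&&\text{if }q=3.
\end{align*}
Here $\gamma_{\mathrm E}$ is Euler's constant. The remainders are polynomially bounded in $\zeta$, uniformly in $r\leq1$, so we may let $r\to0$ under the $\zeta$-integral.

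If $q=2$, then $a$ is integrable in $\xi$, and $\int a(y,0,\zeta,\xi)\,d\xi$ is a symbol of order $-1$.

If $q=3$, write $a=a'+a(y,x,0,\xi)$. Then $|a'|\leq C(1+|\xi|)^{-3}\min\big(1,|\zeta|/(1+|\xi|)\big)$. So $a'$ is integrable in $\xi$, with integral $O(\log(2+|\zeta|))$. The $\zeta$-derivatives of order $l\geq1$ of this integral are $O(\langle\zeta\rangle^{-l})$, and the same bounds hold after differentiating in $y$. At $x=0$ it is therefore a symbol of order $1/2$. The part $a(y,x,0,\xi)$ contributes $f(y)e(y,x)$, with $e$ independent of $f$. As $x\to0$, both $v_f-f/r$ and all the other contributions to it converge to smooth functions of $y$. Taking $f=1$ near a given point shows that $e$ does as well. So this part contributes a multiplication operator with a smooth coefficient.

We now use the functional calculus of \cite[Chapter XII, \S1]{Ta}. If $Z$ is a symbol of order $l$ on $\R$, then $Z(\sqrt{1-\Delta_N})$ is a pseudodifferential operator of order $l$, with symbol $Z(\langle\zeta\rangle)$ modulo order $l-1$. Regarding the logarithm on $[1,\infty)$ as a symbol of order $1/2$, and noting that $I-\Pi$ is smoothing, we obtain $\cB=\cB_0+\cB_1$ with
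\begin{align*}
\cB_0&=\log\big(\tfrac12\sqrt{1-\Delta_N}\big)+\gamma_{\mathrm E},&&\cB_1\text{ of order }-1/2,&&\text{if }q=2,\\
\cB_0&=\sqrt{1-\Delta_N},&&\cB_1\text{ of order }1/2,&&\text{if }q=3.
\end{align*}
In both cases $\cB_1$ is symmetric and $\cB_0$-bounded with relative bound zero. By the Kato--Rellich theorem, $\cB$ is self-adjoint on the domain of $\cB_0$, is bounded below, and has compact resolvent. If an eigenfunction $f$ lies in the Sobolev space $H^t$, the equation $(\cB_0-\mu)f=-\cB_1f$ puts it in $H^{t+1/2}$. Hence $f$ is smooth.
\end{proof}

\section{Tubular excision}\label{sec:main}

\subsection{The whole spectrum}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Let $\cC=\{\eps<r<2\delta_0\}$. For a finite sum $U=\sum a_\alpha U_\alpha$, put
\[
\cE=\sum s_\alpha a_\alpha^2,\qquad\cE'=\sum\rho(s_\alpha)s_\alpha a_\alpha^2.
\]
We claim that, with $C$ independent of $U$,
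\begin{equation}\label{eq:compare}
\int_\cC\big(r^2|\nabla_0U|^2+U^2\big)\,dV_0\leq C\cE',\qquad\int_\cC\langle A^{\pm1}\nabla_0U,\nabla_0U\rangle\,dV_0\leq\cE+C\cE'.
\end{equation}
It is enough to check this over each component. The first inequality follows from Lemma~\ref{lem:moments} and the orthogonality of the modes. For $q=2$ so does the second, because $|A^{\pm1}-I|\leq Cr$. For $q\geq3$, split $U=U_++U_-$ into its even and odd parts under $\iota$. Only modes with $j\geq1$ occur in $U_-$. Since $\iota^*A_1=-A_1$, Lemma~\ref{lem:moments}(1) gives
\[
\left|\int_\cC\langle A_1\nabla_0U,\nabla_0U\rangle\right|=2\left|\int_\cC\langle A_1\nabla_0U_+,\nabla_0U_-\rangle\right|
\leq C\cE^{1/2}\left(\int_\cC r^2|\nabla_0U_-|^2\right)^{1/2}\leq C\eps\cE.
\]
The part $O(r^2)$ of $A^{\pm1}$ is controlled by the first inequality. This proves \eqref{eq:compare}.

Let $\chi(r)$ be a cut-off with values in $[0,1]$, equal to $1$ for $r\leq\delta_0$ and supported in $r<2\delta_0$. By \eqref{eq:compare},
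\begin{equation}\label{eq:upper}
\int_{\Omega_\eps}|\nabla(\chi U)|^2\,dV_g\leq\cE+C\cE'.
\end{equation}

For the lower bound, let $u\in C^\infty(\Omega_\eps)$ have mean zero on $\Omega_{\delta_0}$. This domain is connected, since all codimensions are at least $2$. Its Poincar\'e inequality and \eqref{eq:hardy}, applied to $\chi u$, give
\begin{equation}\label{eq:poincare}
\int_{\Omega_\eps}u^2\,dV_g\leq C\int_{\Omega_\eps}\frac{r^2}{1+r^2}|\nabla u|^2\,dV_g.
\end{equation}
Let $a_\alpha$ be the coefficients of $u(\eps)$ in the basis $(\varphi_\alpha)$, and form $U$, $\cE$ and $\cE'$ from finitely many of them. By Green's formula and \eqref{eq:compare},
\begin{align*}
2\cE&=2\int_\cC\big(\langle\nabla_0U,\nabla_0(\chi u)\rangle+\chi uU\big)\,dV_0\\
&\leq\int_\cC(1+r^2)\langle A^{-1}\nabla_0U,\nabla_0U\rangle\,dV_0+\int_{\Omega_\eps}\frac{|\nabla u|^2}{1+r^2}\,dV_g+C\sqrt{\cE'}\,\|u\|_{L^2(\Omega_\eps)}.
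\end{align*}
By \eqref{eq:compare}, \eqref{eq:poincare} and Young's inequality, the right side is at most $\cE+C\cE'+\int|\nabla u|^2\,dV_g$. Exhausting the set of indices, we get
\begin{equation}\label{eq:lower}
\int_{\Omega_\eps}|\nabla u|^2\,dV_g\geq\sum_\alpha\big(1-C\rho(s_\alpha)\big)s_\alpha a_\alpha^2.
\end{equation}

The boundary measures of $g$ and $g_0$ differ by a factor $1+O(\eps)$. Use \eqref{eq:upper} on the span of $\chi U_0,\dots,\chi U_k$. Use \eqref{eq:lower} under the $k$ linear conditions $\int_{\Omega_{\delta_0}}u=0$ and $a_0=\dots=a_{k-2}=0$. The min-max and max-min principles give, for $k\geq1$,
\begin{equation}\label{eq:bracket}
(1-C\eps)\inf_{i\geq k-1}\big(1-C\rho(s_i)\big)s_i\leq\sigma_k(\Omega_\eps)\leq(1+C\eps)\max_{i\leq k}\big(1+C\rho(s_i)\big)s_i.
\end{equation}
So far we have not used that some component has positive dimension.

In particular $(1-C/L)s_{k-1}\leq\sigma_k\leq(1+C/L)s_k$. Suppose that $\eps s_k\geq1/2$. The indices with $\eps s_i<1/4$ then contribute at most $s_k$ to the maximum, and they do not occur in the infimum by Lemma~\ref{lem:gaps}. So in this case $(1-C\eps)s_{k-1}\leq\sigma_k\leq(1+C\eps)s_k$. Both estimates of the theorem now follow from Lemma~\ref{lem:gaps}. Its last assertion holds because $F_j\geq1$ in codimension at least $3$.
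\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:several} and~\ref{cor:weyl}]
If some component has positive dimension, then $t_0\leq s_k\leq t_k$ in the notation of Lemma~\ref{lem:gaps}. Theorem~\ref{thm:uniform} and the behaviour of $F_0$ at $0$ give \eqref{eq:leading}. If $N$ consists of $b$ points, then $s_0=\dots=s_{b-1}=\eps^{-1}F_0(\eps)$, and we use \eqref{eq:bracket} instead.

For Corollary~\ref{cor:weyl}, the number of $k$ with $\eps s_k\leq\Lambda$ is the finite sum
\[
\sum_{0\leq j<\Lambda-q+2}\#\Big\{l:\sqrt{1+\lambda_{j,l}}\leq\eps^{-1}F_j^{-1}(\Lambda)\Big\}.
\]
Weyl's law for a bundle of rank $m_j$ reads $\#\{l:\lambda_{j,l}\leq T^2\}\sim m_j(2\pi)^{-n}|\mathbb B^n||N|T^n$. This gives the stated limit with $s_k$ in place of $\sigma_k$. The limit is continuous in $\Lambda$, and $\sigma_k/s_k\to1$ uniformly in $k\geq1$, so it holds for $\sigma_k$ as well.
\end{proof}

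\subsection{The second term}
All components of $N$ now have dimension $n\geq1$. Define
\[
\ell(\mu)=\begin{cases}
(L-\mu)^{-1}&\text{if }q=2,\\
1+\eps\mu&\text{if }q=3,\\
2+\eps^2L\mu&\text{if }q=4,\\
q-2+\eps^2\mu/(q-4)&\text{if }q\geq5,
\end{cases}
\qquad\qquad
\err=\begin{cases}\eps^2&\text{if }q\leq4,\\\eps^3&\text{if }q\geq5,\end{cases}
\]
and put $\kappa=\ell(0)$ and $\eta=\ell'(0)$. Then $\kappa=-\eps\phi'(\eps)/\phi(\eps)$, and for fixed $\mu$,
\[
\ell(\mu)=\kappa+\eta\,(\mu+o(1)),\qquad\err=o(\eta),\qquad\eta=o(\kappa).
\]
Theorem~\ref{thm:main} states that $\eps\sigma_k=\ell(\mu_k)+O(\err)$.

Let $D$ be $\eps$ times the Dirichlet-to-Neumann map of $\Omega_\eps$, conjugated by $\theta^{1/2}$. It is self-adjoint on $L^2(\Sigma)$, its eigenvalues are the $\eps\sigma_k$, and its kernel is spanned by $\theta^{1/2}(\eps)$. If $\theta^{-1/2}v$ is the restriction to the tube of a harmonic function on $\Omega_\eps$, then \eqref{eq:theta} gives
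\begin{equation}\label{eq:D}
D\big(v(\eps)\big)=-\eps\,\partial_rv(\eps)-\Big(\tfrac12\eps h+\tfrac12\eps^2S(\omega)+O(\eps^3)\Big)v(\eps).
\end{equation}
We first construct approximate eigenfunctions of $D$, and then show that no eigenvalue has been missed.

\begin{lemma}\label{lem:quasi}
Let $f\in L_0^2(N)$ be smooth, with $\cB f=\mu f$. There are smooth functions $\Psi_\eps\perp\ker D$ such that $\|\Psi_\eps-f\|\to0$ and $\|(D-\ell(\mu))\Psi_\eps\|\leq C\err$.
\end{lemma}

\begin{proof}
Write $\ell=\ell(\mu)$. It is enough to find $\Psi\to f$ with $(D-\ell)\Psi=O(\err)$, where for $q\geq4$ we also allow an additional constant function of size $O(\eta)$. Indeed, the orthogonal projection onto $(\ker D)^\perp$ commutes with $D$, changes $f$ by $O(\eps)$, and sends $1$ to a function of size $O(\eps)$. Moreover $\eps\eta=O(\err)$ for $q\geq3$.

For $p\in\cH_j$, put $[p]=\eps^{q-2+j}v_p(\eps)$. If $q\leq3$, choose the additive constant in $u_f$ so that $\beta_f=\cB f=\mu f$. All the computations below combine \eqref{eq:D} with Lemma~\ref{lem:poles}.

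\smallskip
\textbf{Case 1: $q=2$.} We have
\[
\ell[f]=f+\eps\ell p_1+O(\eps^2),\qquad(D-\ell)\,\ell[f]=-\eps(\ell+\ell^2)p_1-\tfrac12\eps hf+O(\eps^2).
\]
For $p\in\cH_1$, we have $[p]=p+O(\eps L)$ and $D[p]=p+O(\eps)$. Since $\ell L$ is bounded, $(D-\ell)[p]=(1-\ell)p+O(\eps)$. We may therefore take
\[
\Psi=\ell[f]+\frac\eps{1-\ell}\Big((\ell+\ell^2)[p_1]+\tfrac12[hf]\Big).
\]

\textbf{Case 2: $q=3$ or $4$.} For any $q\geq3$ and $p\in\cH_j$ with $j\geq1$,
\begin{equation}\label{eq:gapj}
[p]=p+O(\eps),\qquad(D-\kappa)[p]=jp+O(\eps).
\end{equation}
We also have $[f]=f+O(\eps)$ and
\[
(D-\kappa)[f]=-\tfrac12\eps hf+O(\eps^2)+\begin{cases}\eps\mu f&\text{if }q=3,\\\eps^2L\,\cL f&\text{if }q=4.\end{cases}
\]
For $q=4$ we have $\cL=-\Delta_N+V$, so $\cL f-\mu f$ is constant. In both cases $\Psi=[f]+\frac12\eps[hf]$ has the required property.

\smallskip
\textbf{Case 3: $q\geq5$.} Here one more order is needed:
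\begin{align*}
(D-\kappa)[f]&=-\tfrac12\eps hf+\eps^2\Big(\frac{\cL f}{q-4}-\tfrac12Sf\Big)+O(\eps^3),\\
(D-\kappa)[hf]&=hf-\tfrac12\eps h^2f+O(\eps^2).
\end{align*}
In the second line, the term $cr^{2-q}$ of \eqref{eq:multipole} drops out because it is annihilated by $-r\partial_r-\kappa$. Separating the trace of a quadratic form, write
\[
\big(\tfrac14h^2+\tfrac12S\big)f=\frac1q\big(\tfrac14|H|^2+\tfrac12\cK\big)f+p_2,\qquad p_2\in\cH_2.
\]
Let $\Psi=[f]+\frac12\eps[hf]+\frac12\eps^2[p_2]=f+O(\eps)$. By \eqref{eq:gapj} and \eqref{eq:L},
\[
(D-\kappa)\Psi=\frac{\eps^2}{q-4}\Big(\cL-\frac{q-4}q\big(\tfrac14|H|^2+\tfrac12\cK\big)\Big)f+O(\eps^3)=\eta\,(-\Delta_N+V)f+O(\eps^3).
\]
Since $(-\Delta_N+V)f-\mu f$ is constant, the proof is complete.
\end{proof}

\begin{lemma}\label{lem:compact}
Let $\eps\to0$ along a sequence. Suppose that $\psi_\eps\perp\ker D$, $\|\psi_\eps\|=1$ and $D\psi_\eps=(\kappa+\eta\hat\mu_\eps)\psi_\eps$, with $\hat\mu_\eps$ bounded above. Then $\hat\mu_\eps$ is bounded, and a subsequence of $(\psi_\eps)$ converges in $L^2(\Sigma)$ to an element of $L_0^2(N)$.
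\end{lemma}

\begin{proof}
We drop the subscript $\eps$. Let $u$ be the Steklov eigenfunction with $\theta^{1/2}u=\psi$ on the boundary, and let $\sigma$ be its eigenvalue. Then $\eps\sigma=\kappa+\eta\hat\mu$, $\int_{\partial\Omega_\eps}u=0$ and $\int_{\partial\Omega_\eps}u^2=\eps^{q-1}$.

\smallskip
\textbf{Step 1: ground state substitution.} Extend $\phi$ from $\{0<r\leq\delta_0\}$ to a smooth positive function on $M\setminus N$, and let $\Phi=\phi/\phi(\eps)$. For a constant $c$ to be chosen later, write
\[
u-c=\Phi z,\qquad X=\eps^{2-q}\int_{\Omega_\eps}\Phi^2|\nabla z|^2,\qquad Y=\eps^{1-q}c^2|\partial\Omega_\eps|.
\]
Integrate the identity $|\nabla u|^2=\Phi^2|\nabla z|^2+\langle\nabla\Phi,\nabla(\Phi z^2)\rangle$ over $\Omega_\eps$. On the boundary we have $\Phi=1$, $\partial_n\Phi=\kappa/\eps$ and $\int z^2=\eps^{q-1}(1+Y)$. Therefore
\begin{equation}\label{eq:ground}
\eta\hat\mu=\kappa Y+X-\eps^{2-q}\int_{\Omega_\eps}z^2\Phi\Delta\Phi.
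\end{equation}
For $r\leq\delta_0$,
\[
\Phi\Delta\Phi\,dV_g=\Phi^2\frac{\phi'}\phi\,\partial_r\theta\,dV_0,\qquad\Big|\frac{\phi'}\phi\Big|\leq\frac Cr,\qquad\partial_r\theta=-h+O(r).
\]
Since $h$ is a spherical harmonic of degree one, on each fibre we have
\[
\Big|\int hz^2\,d\omega\Big|=\frac2{q-1}\Big|\int z\langle\nabla_\omega h,\nabla_\omega z\rangle\,d\omega\Big|\leq Cr\int|z||\nabla z|\,d\omega.
\]
This cancels the factor $1/r$. On $\Omega_{\delta_0}$ the function $\Delta\Phi/\Phi$ is bounded. Hence $|\int z^2\Phi\Delta\Phi|\leq C\int\Phi^2(|z||\nabla z|+z^2)$, and \eqref{eq:ground} gives
\begin{equation}\label{eq:coercive}
\eta\hat\mu\geq\kappa Y+\tfrac12X-C_1\eps^{2-q}\int_{\Omega_\eps}(u-c)^2,
\end{equation}
with $C_1$ independent of $c$.

\smallskip
\textbf{Step 2: the last integral.} Put $w=\phi^2r^{q-1}$ and $J=\eps^{q-2}\phi(\eps)^2$. The product $\eta J$ equals $1$ for $q\leq3$, $L$ for $q=4$, and $\eps^{4-q}/(q-4)$ for $q\geq5$. In each case
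\[
\int_\eps^{\delta_0}w\,dr\leq C\eta J,\qquad\int_0^r\frac{dt}{w(t)}\leq\frac1{\phi(r)}.
\]
The second bound and the Cauchy--Schwarz inequality along rays give
\begin{equation}\label{eq:rays}
\|z(r)-z(\eps)\|^2\leq CXJ/\phi(r),\qquad\eps\leq r\leq\delta_0.
\end{equation}
So for $\eps<\delta\leq\delta_0$,
\[
\eps^{2-q}\int_{\eps<r<\delta}(u-c)^2\leq\frac CJ\int_\eps^\delta w\|z(r)\|^2dr\leq C\eta(1+Y)+CX\int_0^\delta\phi\,r^{q-1}dr,
\]
with $C$ independent of $\delta$ and $c$. Fix $\delta$ so that the last term is at most $X/(4C_1)$, and let $c$ be the mean of $u$ on $\Omega_\delta$.

Let $\tilde u$ equal $u-c$ on $\Omega_\delta$ and $0$ on the rest of $M$. Then $-\Delta G\tilde u=\tilde u$, so $G\tilde u$ is harmonic on $\{r<\delta\}$. By interior estimates, its $C^1$ norm on $\{r\leq\delta/2\}$ is at most $C\|\tilde u\|_{L^2(M)}$. Green's formula gives
\[
\|\tilde u\|^2_{L^2(M)}=\int_{\Omega_\eps}u\tilde u=\int_{\partial\Omega_\eps}u\,\big(\sigma G\tilde u-\partial_nG\tilde u\big)\leq C(\sigma+1)\eps^{q-1}\|\tilde u\|_{L^2(M)}.
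\]
As $\eps(\sigma+1)\leq C\kappa$, we get $\eps^{2-q}\int_{\Omega_\delta}(u-c)^2\leq C\kappa^2\eps^{q-2}\leq C\eta$. Now \eqref{eq:coercive} becomes
\[
\eta\hat\mu\geq(\kappa-C\eta)Y+\tfrac14X-C\eta.
\]
Since $\eta=o(\kappa)$, it follows that $\hat\mu$ is bounded below, that $X\leq C\eta$ and that $Y\to0$. In particular $c\to0$ and $\|z(\eps)-\psi\|\to0$.

\smallskip
\textbf{Step 3: compactness.} Because $X\leq C\eta$, every interval $(r_1,r_2)\subset(\eps,\delta_0)$ contains a radius $r$ with
\begin{equation}\label{eq:slice}
\|\nabla_yz(r)\|^2+r^{-2}\|\nabla_\omega z(r)\|^2\leq C\eta J\Big/\int_{r_1}^{r_2}w.
\end{equation}
If $q\geq4$, take $r_1=\eps$ and $r_2=\eps^{(q-3)/(q-2)}$. The right side of \eqref{eq:slice} is then bounded, and \eqref{eq:rays} gives $\|z(r)-z(\eps)\|^2\leq C\eta/\eps\to0$.

If $q\leq3$, take $r_1$ small and fixed, and $r_2=2r_1$. The right side of \eqref{eq:slice} is then bounded in terms of $r_1$. Moreover
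\[
\|\nabla_\omega z(r)\|^2\leq Cr_1^{2-q}\phi(2r_1)^{-2},\qquad\|z(r)-z(\eps)\|^2\leq C/\phi(2r_1),
\]
and both bounds tend to $0$ with $r_1$.

In either case, for every $t>0$ there is a bounded subset of $H^1(\Sigma)$ which, for all small $\eps$, contains a function $z^*$ with $\|\psi-z^*\|\leq t$ and $\|\nabla_\omega z^*\|\leq t$. By Rellich's theorem, $(\psi_\eps)$ is precompact in $L^2(\Sigma)$. By the Poincar\'e inequality on $\s^{q-1}$, every limit is constant on the fibres. It has mean zero because $\psi\perp\theta^{1/2}(\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(f_l)_{l\geq1}$ be the eigenbasis of Lemma~\ref{lem:B}, rescaled to be orthonormal in $L^2(\Sigma)$. Let $\Psi_l$ be the corresponding functions from Lemma~\ref{lem:quasi}. Write $\eps\sigma_i(\Omega_\eps)=\kappa+\eta\hat\mu_i$. For fixed $i$ and $l$,
\[
\langle\Psi_i,\Psi_l\rangle=\delta_{il}+o(1),\qquad\eta^{-1}\langle(D-\kappa)\Psi_i,\Psi_l\rangle=\mu_i\delta_{il}+o(1).
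\]
The min-max principle for $\eta^{-1}(D-\kappa)$ on $(\ker D)^\perp$ gives $\limsup\hat\mu_k\leq\mu_k$.

Take any sequence $\eps\to0$, and orthonormal eigenfunctions $\psi_1,\dots,\psi_k$ of $D$ for $\eps\sigma_1,\dots,\eps\sigma_k$. By Lemma~\ref{lem:compact} we may pass to a subsequence along which $\hat\mu_i\to\mu_i^*$ and $\psi_i\to g_i\in L_0^2(N)$ for $i\leq k$. The $g_i$ are orthonormal. Since $D$ is self-adjoint, for each fixed $l$,
\begin{equation}\label{eq:pairing}
\big(\eps\sigma_i-\ell(\mu_l)\big)\langle\psi_i,\Psi_l\rangle=\langle\psi_i,(D-\ell(\mu_l))\Psi_l\rangle=O(\err).
\end{equation}
Dividing by $\eta$ and passing to the limit gives $(\mu_i^*-\mu_l)\langle g_i,f_l\rangle=0$ for all $l$. So $g_1,\dots,g_k$ are orthonormal eigenfunctions of $\cB$, with eigenvalues $\mu_1^*\leq\dots\leq\mu_k^*$. Hence $\mu_k^*\geq\mu_k$, and therefore $\mu_k^*=\mu_k$.

There is now an $l$ with $\mu_l=\mu_k$ and $\langle g_k,f_l\rangle\neq0$. For this $l$, \eqref{eq:pairing} shows that $(\eps\sigma_k-\ell(\mu_k))/\err$ is bounded along the subsequence. Every sequence $\eps\to0$ has such a subsequence, so $\eps\sigma_k=\ell(\mu_k)+O(\err)$.
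\end{proof}

We end with an example in which the nonlocal operator can be diagonalised.

\begin{example}\label{ex:torus}
Let $q\in\{2,3\}$, let $N$ be connected, and let $\Gamma\subset\R^q$ be a lattice. Consider $N\times\{0\}$ in $M=N\times(\R^q/\Gamma)$. Suppose that $-\Delta_Nf=\lambda_kf$, where $\lambda_k=\lambda_{0,k}$ and $k\geq1$. Then $u_f$ is, up to a constant, $f$ times the $\Gamma$-periodisation of $K_0(\sqrt{\lambda_k}|x|)$ if $q=2$, and of $e^{-\sqrt{\lambda_k}|x|}/|x|$ if $q=3$. It follows that
\[
\mu_k=\begin{cases}
\displaystyle\log\frac{\sqrt{\lambda_k}}2+\gamma_{\mathrm E}-\sum_{z\in\Gamma\setminus\{0\}}K_0\big(\sqrt{\lambda_k}|z|\big)&\text{if }q=2,\\[5mm]
\displaystyle\sqrt{\lambda_k}-\sum_{z\in\Gamma\setminus\{0\}}\frac{e^{-\sqrt{\lambda_k}|z|}}{|z|}&\text{if }q=3.
\end{cases}
\]
The ordering is correct because both expressions increase with $\lambda_k$. Dilating $\Gamma$ changes every $\mu_k$, but it changes neither the metric near $N$ nor the numbers $s_k$. The second term is thus not determined by the geometry near $N$. By Theorem~\ref{thm:main}, the errors in Theorem~\ref{thm:uniform} cannot be replaced by $o(1/|\log\eps|)$ when $q=2$, or by $o(\eps)$ when $q=3$.
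\end{example}

\end{document}
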